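\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ko}{\mathbf{C}_{p,\beta}}
\newcommand{\Dv}{\mathbf{D}_{p,\beta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[Sharp weighted Korn inequality]{The sharp range and the sharp constant in the weighted Korn inequality on John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
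We characterize the exponents for which the Korn inequality holds on a bounded John domain $\Om\subset\R^n$ with the weight $\dist(x,\partial\Om)^{\beta p}$. They are exactly those with $\beta p>\dim_A(\partial\Om)-n$, where $\dim_A$ is the Assouad dimension. The sufficiency of this condition was known. Its necessity comes from a blow-up argument and the fact that no singular measure supports a Korn inequality.

We also find the order of the largest Korn constant among the domains with John parameter $J$. It is $J^n$ for $\beta=0$ and $J^{1+\beta+(n-1)/p}$ for $\beta>0$, and we give a two-sided estimate which is uniform across this transition. The same results hold for the equation $\di\vv=f$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $1<p<\infty$, and let $\Om\subset\R^n$ be a bounded domain. For a vector field $\uu$, write $\eps(\uu)$ and $\eta(\uu)$ for the symmetric and skew-symmetric parts of the matrix $D\uu=(\partial_ju_i)_{i,j}$. The second case of the Korn inequality, on which the coercivity of linear elasticity rests, says that $\eps(\uu)$ controls $D\uu$ up to a constant skew-symmetric matrix. We study its weighted form
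\begin{equation}\label{korn}
\inf_{A=-A^T}\left(\int_\Om|D\uu-A|^p\rho^{\beta p}\dd x\right)^{1/p}\le C\left(\int_\Om|\eps(\uu)|^p\rho^{\beta p}\dd x\right)^{1/p},
\end{equation}
where $\rho(x)=\dist(x,\partial\Om)$, $\beta\in\R$ and $\uu\in W^{1,p}(\Om,\rho^\beta)^n$. Up to a factor $2$ in the constant, this is the same as bounding $D\uu$ under the normalization $\int_\Om\eta(\uu)\rho^{\beta p}=0$. As in \cite{L2}, the integrability of the weight is part of the statement, since otherwise the rigid motions do not belong to the space. Thus we denote by $\Ko(\Om)\in[1,\infty]$ the best constant in \eqref{korn} if $\rho^{\beta p}\in L^1(\Om)$, and we set $\Ko(\Om)=\infty$ if not.

A curve $\gamma:[0,l]\to\Om$, parametrized by arc length, is a \emph{$J$-John curve} if
\[
\rho(\gamma(\tau))\ge\tau/J\qquad\text{for all }\tau\in[0,l].
\]
The domain is a \emph{$J$-John domain}, with $J\ge1$, if there is $x_0\in\Om$ such that every point of $\Om$ is the initial point of a $J$-John curve ending at $x_0$. The unweighted Korn inequality on these domains goes back to \cite{ADM}, and Muckenhoupt weights were treated in \cite{DRS}. Under a separation property the John condition is also necessary \cite{JK}. For more general operators see \cite{DG}, and for nonnegative powers of the distance to a part of a Lipschitz boundary see \cite{HR}. Explicit constants are known for star-shaped domains \cite{Du,CD}.

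Our starting point is a theorem of L\'opez Garc\'\i a \cite{L2}. He showed that the Whitney cubes of a John domain can be arranged in a tree in which all the descendants of a cube $Q$ lie in a fixed dilate $KQ$ (Definition \ref{def tree}), and that
\begin{equation}\label{LG}
\Ko(\Om)\le C_{n,p,\beta}\,K^{n+\beta}\qquad\text{for }\beta\ge0.
\end{equation}
Later, L\'opez-Garc\'\i a and Ojea \cite{LO} proved that \eqref{korn} holds whenever $\beta p>\dim_A(\partial\Om)-n$, and pointed out that a geometric characterization of the admissible exponents was still missing. One obvious obstruction is that the weight may fail to be integrable. It was used in \cite{MW} to show, with snowflakes, that the same condition cannot be relaxed in a related inequality for analytic functions. However, integrability is governed by the Minkowski dimension of the boundary, which can be smaller than the Assouad dimension. Our first result gives the characterization on every John domain, endpoint included.

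\begin{theorem}\label{thm range}
Let $\Om\subset\R^n$ be a bounded John domain, $1<p<\infty$ and $\beta\in\R$. Then $\Ko(\Om)<\infty$ if and only if
\begin{equation}\label{range}
\beta p>\dim_A(\partial\Om)-n.
\end{equation}
\end{theorem}

The new implication is the necessity of \eqref{range}. We prove it for all bounded domains with an interior corkscrew condition.

The second result concerns the constant. The construction in \cite{L2} passes through Boman chains, and the resulting $K$ exceeds the $2n$-th power of the chain constant. We show that one can take $K\le C_nJ$. Even then \eqref{LG} only gives $J^{n+\beta}$, which is not the correct order when $\beta>0$. Write $\beta_+=\max\{\beta,0\}$.

\begin{theorem}\label{thm J}
There are constants $0<a_n<A_n$, depending only on $n$, with the following properties. Let $1<p<\infty$, $b>0$ and $J\ge1$, and let $\mathbf S(J,\beta)$ be the supremum of $\Ko(\Om)$ over all bounded $J$-John domains in $\R^n$.
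\begin{enumerate}
\item[(i)] If $\beta p\ge-a_nJ^{1-n}$ and $\beta\le b$, then
\begin{equation}\label{sharp}
\mathbf S(J,\beta)\asymp \frac{J^{1+\beta+\frac{n-1}{p}}}{\left(\beta_++J^{1-n}\right)^{1-\frac1p}},
\end{equation}
with comparison constants depending only on $n$, $p$ and $b$.
\item[(ii)] If $\beta p\le-A_nJ^{1-n}$, then $\mathbf S(J,\beta)=\infty$.
\end{enumerate}
\end{theorem}

In particular, as $J\to\infty$,
\[
\mathbf S(J,0)\asymp J^n,\qquad\text{while}\qquad \mathbf S(J,\beta)\asymp J^{1+\beta+\frac{n-1}p}\quad\text{for each fixed }\beta>0.
\]
So the optimal exponent is discontinuous at $\beta=0$. As far as we know, \eqref{sharp} is new also in the unweighted case. Theorem \ref{thm J} locates the exponent at which $\mathbf S$ becomes infinite only up to a dimensional factor. For an individual domain, Theorem \ref{thm range} locates it exactly.

If only the tree constant $K$ is prescribed, then \eqref{LG} turns out to be optimal, and it extends to some negative exponents.

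\begin{theorem}\label{thm K}
Let $1<p<\infty$ and $b>0$, and let $K$ be larger than a constant depending only on $n$. If $\beta p\ge-a_nK^{1-n}$ and $\beta\le b$, then the supremum of $\Ko(\Om)$ over all bounded domains that satisfy the Boman tree condition with constant $K$ is comparable to $K^{n+\beta}$. The comparison constants depend only on $n$, $p$ and $b$.
\end{theorem}

Section \ref{sec prelim} fixes the notation. In Section \ref{sec hardy} we reduce \eqref{korn} to a Hardy inequality on a tree, in the spirit of \cite{L1,L2,LO}, and we estimate its constant. Section \ref{sec nec} proves the necessity of \eqref{range}, and Section \ref{sec ex} constructs the domains that give the lower bounds. In Section \ref{sec john} we deduce the three theorems and their counterparts for the divergence equation. The tree with $K\le C_nJ$ is built in the Appendix.

\section{Definitions and preliminaries}\label{sec prelim}

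We write $q=p/(p-1)$, $\sigma=n+\beta p$ and $\mathrm d\mu=\rho^{\beta p}\chi_\Om\dd x$. The norm of $L^p(\Om,\rho^\beta)$ is $\|u\rho^\beta\|_{L^p(\Om)}$, and $W^{1,p}(\Om,\rho^\beta)$ consists of the functions which belong to this space together with their weak derivatives. Matrices carry the Euclidean norm. Unless we say otherwise, $c$ and $C$ are positive constants depending only on $n$, $p$ and an upper bound for $|\beta|$, while $c_n$ and $C_n$ depend only on $n$.

The \emph{Assouad dimension} $\dim_A(F)$ is the infimum of the numbers $\lambda$ for which there is a constant $L$ such that, for all $x\in F$ and $0<r<R$, the set $F\cap B(x,R)$ can be covered by $L(R/r)^\lambda$ balls of radius $r$.

Let $\{Q_t\}_{t\in\Gamma}$ be a Whitney decomposition of $\Om$ into closed dyadic cubes with disjoint interiors, so that $\diam Q_t\le\dist(Q_t,\partial\Om)\le4\diam Q_t$; see \cite{S}. Let $\ell_t$ be the side and $x_t$ the center of $Q_t$, and let $U_t$ be the interior of $\frac{17}{16}Q_t$. The cubes $U_t$ lie in $\Om$, their overlap is bounded by $C_n$, and $\rho\asymp\ell_t$ on $U_t$. If $Q_s$ and $Q_t$ touch, then $\ell_s\le4\ell_t$ and $|U_s\cap U_t|\ge c_n\ell_t^n$.

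Two cubes are \emph{$(n-1)$-neighbors} if their intersection has dimension $n-1$. A \emph{chain} is a finite sequence of cubes in which consecutive ones are $(n-1)$-neighbors. The cubes that contain a given point can be joined to each other by chains of such cubes, since a small ball stays connected when finitely many faces of dimension at most $n-2$ are removed.

\begin{defi}[\cite{L2}]\label{def tree}
A \emph{Whitney tree} is a rooted tree with vertex set $\Gamma$ in which adjacent vertices correspond to $(n-1)$-neighbors. We denote the root by $a$ and the parent of $t\neq a$ by $t_p$. We write $t\preceq s$ if $t$ lies on the path from $a$ to $s$, and we put $W_t=\bigcup_{s\succeq t}Q_s$. The \emph{Boman tree condition} with constant $K\ge1$ holds if there is a Whitney tree such that
\begin{equation}\label{boman}
W_t\subset KQ_t\qquad\text{for all }t\in\Gamma.
\end{equation}
\end{defi}

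The next lemma is proved in the Appendix.

\begin{lemma}\label{lem tree}
Let $\Gamma_0\subset\Gamma$ be a finite nonempty set, any two cubes of which are joined by a chain within $\Gamma_0$. Suppose that every point of $\Om$ is the initial point of a $J$-John curve ending in $\bigcup_{t\in\Gamma_0}Q_t$. Then there are a Whitney tree, having $\Gamma_0$ as a subtree that contains the root, and numbers $h_t$ such that, with $\Lambda=C_nJ\geq 1$,
\begin{equation}\label{h}
\ell_t\le h_t\le\Lambda\ell_t\quad(t\in\Gamma),\qquad h_t+\ell_t\le h_{t_p}\quad(t\notin\Gamma_0).
\end{equation}
Moreover, $W_t\subset3\Lambda Q_t$ if $t\notin\Gamma_0$ or $\Gamma_0=\{t\}$.
\end{lemma}

For a $J$-John domain we take $\Gamma_0=\{a\}$, where $x_0\in Q_a$, and we obtain \eqref{boman} with $K=3\Lambda$.

We say that $\Om$ satisfies the \emph{corkscrew condition} if there is $\kappa>0$ such that, for all $x\in\partial\Om$ and $0<r\le\diam\Om$, some $z\in\Om$ satisfies
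\begin{equation}\label{cork}
|z-x|\le r,\qquad\rho(z)\ge\kappa r.
\end{equation}
A $J$-John domain has this property with $\kappa=1/(2J)$. Indeed, take a John curve starting within $r/2$ of $x$. Let $z=\gamma(r/2)$ if $l\ge r/2$, and let $z=x_0$ otherwise, noting that $\diam\Om\le2J\rho(x_0)$.

We use the unweighted Korn inequality on cubes, and the solvability of $\di\vv=f$ in $W^{1,q}_0$ of a cube for $f\in L^q$ with mean zero \cite{Bog}. Their constants depend only on $n$ and $p$, by scaling. We also need the following theorem of De Philippis and Rindler. The superscript $s$ denotes the singular part with respect to Lebesgue measure.

\begin{theorem}[{\cite[Corollary 1.13]{DR}}]\label{thm DR}
Let $\mathbf m$ be a finite $\R^{n\times n}$-valued Radon measure on an open subset of $\R^n$ whose row-wise divergence is a finite measure. Then $\mathrm d\mathbf m/\mathrm d|\mathbf m|$ has rank at most $n-1$ at $|\mathbf m|^s$-almost every point.
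\end{theorem}

\section{A Hardy inequality and the weighted Korn inequality}\label{sec hardy}

Fix a Whitney tree of a bounded domain and put $m_t=\ell_t^\sigma\asymp\mu(Q_t)$. Let $H=H_{p,\beta}\in[1,\infty]$ be the best constant in the inequality
\begin{equation}\label{hardy}
\sum_{s\in\Gamma}m_sS_s^p\le H^p\sum_{t\in\Gamma}m_te_t^p,\qquad S_s:=\sum_{t\preceq s}e_t,
\end{equation}
for nonnegative families $(e_t)$. Testing with the indicator of the root shows that $\mu$ is finite when $H$ is finite.

\begin{lemma}\label{lem local}
We have $\Ko(\Om)\le CH$.
\end{lemma}

\begin{proof}
Given $\uu$, set $e_t=\ell_t^{-n/p}\|\eps(\uu)\|_{L^p(U_t)}$. By the Korn inequality on $U_t$, there is a skew-symmetric matrix $A_t$ with $\|D\uu-A_t\|_{L^p(U_t)}\le C\ell_t^{n/p}e_t$. Integrating over $U_t\cap U_{t_p}$ gives $|A_t-A_{t_p}|\le C(e_t+e_{t_p})$. Summing along the path from $a$ to $s$, we get $\|D\uu-A_a\|_{L^p(Q_s)}\le C\ell_s^{n/p}S_s$. Hence
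\[
\int|D\uu-A_a|^p\dd\mu\le C\sum_sm_sS_s^p\le CH^p\sum_tm_te_t^p\le CH^p\int|\eps(\uu)|^p\dd\mu.\qedhere
\]
\end{proof}

Part (a) of the next lemma is a standard form of the Hardy inequality on trees, and (b) is the mechanism behind \eqref{LG}. The gain for $\beta>0$ comes from (c).

\begin{lemma}\label{lem H}
\begin{enumerate}
\item[(a)] If $\sum_{s\succeq t}m_s\le Mm_t$ for all $t$, then $H\le pM$.
\item[(b)] If \eqref{boman} holds and $\beta\ge0$, then $H\le pK^{n+\beta}$.
\item[(c)] If \eqref{boman} holds, \eqref{h} holds with $\Gamma_0=\{a\}$, and $\beta>0$, then
\[
H\le\left(1+2\Lambda/\beta\right)^{1/q}\Lambda^\beta K^{n/p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $(e_t)$ has finite support, so that $\sum m_sS_s^p$ is finite. Telescoping gives $S_s^p\le p\sum_{t\preceq s}e_tS_t^{p-1}$. Therefore
\[
\sum_sm_sS_s^p\le pM\sum_tm_te_tS_t^{p-1}\le pM\Big(\sum_tm_te_t^p\Big)^{1/p}\Big(\sum_tm_tS_t^p\Big)^{1/q}.
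\]

(b) By \eqref{boman}, $\sum_{s\succeq t}\ell_s^n\le K^n\ell_t^n$, so $H_{p,0}\le pK^n$. Also $\ell_s\le K\ell_t$ for $t\preceq s$, and so $\ell_s^\beta S_s\le K^\beta\sum_{t\preceq s}\ell_t^\beta e_t$. Thus $H_{p,\beta}\le K^\beta H_{p,0}$.

(c) By \eqref{h}, $h_{t_p}\ge(1+1/\Lambda)h_t$. We use $(1-e^{-x})^{-1}\le1+1/x$ with $x=\beta q\log(1+1/\Lambda)\ge\beta/(2\Lambda)$ to obtain
\[
\sum_{t\preceq s}h_t^{-\beta q}\le\frac{h_s^{-\beta q}}{1-(1+1/\Lambda)^{-\beta q}}\le B\,\ell_s^{-\beta q},\qquad B:=1+2\Lambda/\beta.
\]
H\"older's inequality now gives $\ell_s^{\beta p}S_s^p\le B^{p/q}\sum_{t\preceq s}h_t^{\beta p}e_t^p$. Consequently,
\[
\sum_sm_sS_s^p\le B^{p/q}\sum_th_t^{\beta p}e_t^p\sum_{s\succeq t}\ell_s^n\le B^{p/q}\Lambda^{\beta p}K^n\sum_tm_te_t^p.\qedhere
\]
\end{proof}

We turn to negative exponents. The scale $K^{1-n}$ below is the one in the bound of Koskela and Rohde \cite{KR} for the Minkowski dimension of the boundary of a John domain. The duality with the maximal function is the device used by Bojarski \cite{Boj}.

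\begin{lemma}\label{lem neg}
There is $a_n'>0$ such that, if \eqref{boman} holds and $-a_n'K^{1-n}\le\beta p\le0$, then $\sum_{s\succeq t}m_s\le2K^nm_t$ for all $t$. In particular $H\le2pK^n$.
\end{lemma}

\begin{proof}
Fix $t$ and define
\[
f=\sum_{r\succeq t}\phi_r,\qquad\phi_r(x)=\frac{\ell_r}{\ell_r+|x-x_r|}\,\chi_{KQ_r}(x).
\]
Let $\mathcal M$ be the uncentered maximal operator over cubes, and let $g\ge0$. We have $\phi_r\le2^{2-i}$ outside $2^{i-1}Q_r$. Since $n\ge2$,
\[
\int\phi_rg\le\sum_{1\le2^i\le2K}2^{2-i}\int_{2^iQ_r}g\le C_nK^{n-1}\int_{Q_r}\mathcal Mg.
\]
Hence $\int fg\le C_nK^{n-1}\int_{W_t}\mathcal Mg$. For $k\ge2$, the norm of $\mathcal M$ on $L^{k/(k-1)}$ is at most $C_nk$; see \cite{S}. By duality,
\[
\int_{W_t}f^k\le(C_nkK^{n-1})^k|W_t|.
\]
The case $k=1$ follows from H\"older's inequality. Summing the exponential series, we find
\begin{equation}\label{exp}
\int_{W_t}\exp(c_nK^{1-n}f)\le2|W_t|\le2K^n\ell_t^n.
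\end{equation}

Now let $s\succeq t$ and $x\in Q_s$. Let $s=r_0,r_1,\dots,r_k=t$ be the path from $s$ to $t$, and put $L_i=\ell_{r_0}+\dots+\ell_{r_i}$. Then $x\in KQ_{r_i}$ and $|x-x_{r_i}|\le\sqrt nL_i$. Moreover $L_i\le5L_{i-1}$, so $\log(L_i/L_{i-1})\le\ell_{r_i}/L_{i-1}\le5\ell_{r_i}/L_i$. It follows that
\[
f(x)\ge c_n\sum_{i=1}^k\frac{\ell_{r_i}}{L_i}\ge c_n\log\frac{L_k}{L_0}\ge c_n\log\frac{\ell_t}{\ell_s}.
\]
Thus $(\ell_s/\ell_t)^{\beta p}\le\exp(C_n|\beta p|f)$ on $Q_s$. If $a_n'$ is small, we conclude by integrating over $W_t$ and applying \eqref{exp}.
\end{proof}

\section{A necessary condition on general domains}\label{sec nec}

In this section the constants may depend on the measure or the domain under consideration. We first show that a Korn inequality rules out singular measures. The proof uses a direction normal to the tangent space of a measure, in the sense of Bouchitt\'e, Buttazzo and Seppecher \cite{BBS}. The test field imitates the Kirchhoff--Love bending of a plate.

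\begin{lemma}\label{lem ac}
Let $\nu$ be a positive Radon measure on $\R^n$ such that
\begin{equation}\label{korn nu}
\|D\uu\|_{L^p(\nu)}\le C\|\eps(\uu)\|_{L^p(\nu)}\qquad\text{for all }\uu\in C_c^\infty(\R^n)^n.
\end{equation}
Then $\nu$ is absolutely continuous with respect to Lebesgue measure.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the closure of $\{\nabla\psi:\psi\in C_c^\infty(\R^n)\}$ in $L^p(\nu)^n$. Let $\{X_k\}$ be a sequence of Borel fields which is dense in the annihilator $\mathcal G^\perp\subset L^q(\nu)^n$. Each measure $X_k\nu$ is locally finite and has divergence zero. We apply Theorem \ref{thm DR}, on balls, to the matrix measure with rows $X_{k_1}\nu,\dots,X_{k_n}\nu$. It shows that any $n$ of the vectors $X_k(x)$ are linearly dependent for $\nu^s$-almost every $x$.

Project the coordinate vectors onto the orthogonal complement of the span of $\{X_k(x)\}_k$. Let $\xi(x)$ be the first nonzero projection, normalized, and let $\xi(x)=0$ if there is none. Then $\xi$ is a Borel field, and $|\xi|=1$ holds $\nu^s$-almost everywhere. For $f\in L^p(\nu)$, the field $f\xi$ annihilates every $X_k$. By the Hahn--Banach theorem, $f\xi\in\mathcal G$.

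By density, \eqref{korn nu} gives $\|F\|_{L^p(\nu)}\le C\|\frac12(F+F^T)\|_{L^p(\nu)}$ for every matrix field $F$ whose rows belong to $\mathcal G$. For $\psi\in C_c^\infty(\R^n)$ and a constant vector $\xi_0$, this applies to
\[
F=\xi_0\otimes\nabla\psi-\nabla\psi\otimes\xi,\qquad\text{for which}\qquad\tfrac12|F+F^T|\le|\xi-\xi_0|\,|\nabla\psi|.
\]

Suppose that $\nu^s\neq0$. By the Besicovitch differentiation theorem, there is a point $y$ such that $\xi_0:=\xi(y)$ is a unit vector and, with $B_r=B(y,r)$,
\begin{equation}\label{leb}
\frac{\nu(B_r)}{r^n}\to\infty,\qquad\frac1{\nu(B_r)}\int_{B_r}|\xi-\xi_0|^p\dd\nu\to0\qquad\text{as }r\to0.
\end{equation}
Take a unit vector $e\perp\xi_0$ and $\zeta\in C_c^\infty(B(0,2))$ with $\zeta=1$ on $B(0,1)$. Let
\[
\psi(x)=\zeta\big((x-y)/r\big)\,e\cdot(x-y).
\]
Then $\nabla\psi$ is bounded independently of $r$. On $B_r$ we have $\nabla\psi=e$, so $\xi_0\cdot Fe=1$ and $|F|\ge1$. Hence
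\[
\nu(B_r)\le C\int_{B_{2r}}|\xi-\xi_0|^p\dd\nu=o\big(\nu(B_{2r})\big).
\]
Thus $\nu(B_r)\le2^{-n-1}\nu(B_{2r})$ for all small $r$. Iterating, we get $\nu(B_r)=O(r^{n+1})$, which contradicts \eqref{leb}.
\end{proof}

\begin{theorem}\label{thm nec}
Let $\Om$ be a bounded domain with the corkscrew condition. If $\Ko(\Om)<\infty$, then $\dim_A(\partial\Om)<n+\beta p$.
\end{theorem}

\begin{proof}
The measure $\mu$ is finite. For $x\in\partial\Om$, \eqref{cork} gives $\mu(B(x,2r))\ge cr^\sigma$, and the left side tends to $0$ with $r$. Hence $\sigma>0$.

\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{aikawa}
\mu(B(x,r))\le Cr^\sigma\qquad\text{for all }x\in\partial\Om,\ r>0.
\end{equation}
This is clear if $\beta\ge0$. Let $\beta<0$ and suppose that \eqref{aikawa} fails. For each $j\geq 1$ there is a ball $B(x_j,r_j)$ with $x_j\in\partial\Om$ and $\mu(B(x_j,r_j))>jr_j^\sigma$. This inequality is false for large radii. So, replacing $r_j$ by the largest $2^kr_j$ for which it is true, we may also assume that
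\[
\mu(B(x_j,2^kr_j))\le j(2^kr_j)^\sigma\le2^{k\sigma}\mu(B(x_j,r_j))\qquad\text{for all }k\ge1.
\]
Note that $r_j^\sigma<\mu(\Om)/j\to0$. Define
\[
\nu_j(E)=\frac{\mu(x_j+r_jE)}{\mu(B(x_j,r_j))},\qquad d_j(y)=\frac{\dist(x_j+r_jy,\partial\Om)}{r_j}.
\]
We have $\nu_j(B(0,1))=1$ and $\nu_j(B(0,2^k))\le2^{k\sigma}$. The functions $d_j$ are $1$-Lipschitz and vanish at $0$. Along a subsequence, $\nu_j$ converges weakly$^*$ to a Radon measure $\nu\ne0$, and $d_j$ converges locally uniformly to a function $d$.

The density of $\nu_j$ is at most $j^{-1}d_j^{\beta p}$. Therefore $\nu$ is concentrated on $Z=\{d=0\}$. Let $y\in Z$ and $R>0$. There are $y_j\to y$ with $x_j+r_jy_j\in\partial\Om$. Applying \eqref{cork} at these points with radius $r_jR$ and passing to the limit, we find $z$ with $|z-y|\le R$ and $d(z)\ge\kappa R$. So $B(z,\kappa R)$ misses $Z$. Hence $Z$ has no Lebesgue density points, and $\nu$ is singular.

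Now let $\uu\in C_c^\infty(\R^n)^n$ and $\uu_j(x)=r_j\uu((x-x_j)/r_j)$. The restriction of $\uu_j$ to $\Om$ is admissible in \eqref{korn}. Its support $E_j$ satisfies $\mu(E_j)\le\mu(\Om)/2$ for large $j$. For every constant matrix $A$ we then have
\[
\|A\|_{L^p(E_j,\mathrm d\mu)}\le\|A\|_{L^p(\Om\setminus E_j,\mathrm d\mu)}\le\|D\uu_j-A\|_{L^p(\mu)}.
\]
Thus $\|D\uu_j\|_{L^p(\mu)}\le2\Ko(\Om)\|\eps(\uu_j)\|_{L^p(\mu)}$. After rescaling, this is \eqref{korn nu} for $\uu$ and $\nu_j$, with a constant independent of $\uu$ and $j$. Letting $j\to\infty$, we see that $\nu$ satisfies \eqref{korn nu}. This contradicts Lemma \ref{lem ac} and proves \eqref{aikawa}.

\smallskip
\emph{Step 2.} Condition \eqref{aikawa} is a one-sided version of the Aikawa condition, whose relation with the Assouad dimension is well known \cite{LT}. We give a direct argument.

Let $\mathcal D$ be the family of half-open dyadic cubes $P$ that meet $\partial\Om$ and have side $\ell(P)\le\diam\Om$. By \eqref{cork}, we can assign to each $P\in\mathcal D$ a Whitney cube of comparable size within distance $\ell(P)$ of $P$. Each Whitney cube is used a bounded number of times. So \eqref{aikawa} gives a constant $C_1>1$ such that
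\begin{equation}\label{carleson}
\sum_{P'\in\mathcal D,\ P'\subset P}\ell(P')^\sigma\le C_1\ell(P)^\sigma\qquad\text{for all }P\in\mathcal D.
\end{equation}
Fix $P$, and let $n_k$ be the number of cubes of $\mathcal D$ in $P$ with side $2^{-k}\ell(P)$. Put $V_k=\sum_{i\ge k}n_i2^{-i\sigma}$. Applying \eqref{carleson} to each of these $n_k$ cubes, we get $V_k\le C_1(V_k-V_{k+1})$. Hence
\[
n_k2^{-k\sigma}\le V_k\le C_1(1-1/C_1)^k.
\]
This bound is uniform in $P$, so $\dim_A(\partial\Om)\le\sigma+\log_2(1-1/C_1)<\sigma$.
\end{proof}

\section{Domains with a large Korn constant}\label{sec ex}

In this section $\beta p>-1$, and the constants may also depend on a positive lower bound for $1+\beta p$. We write $\dist_\infty$ for the distance in the maximum norm and $\mathsf e_1,\dots,\mathsf e_n$ for the coordinate vectors.

Both examples use the classical bending field of a beam. For a smooth function $g$ of one variable, let
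\begin{equation}\label{bend}
\vv_g(y)=\big(-y_2g'(y_1),\,g(y_1),\,0,\dots,0\big),\qquad\eps(\vv_g)=-y_2g''(y_1)\,\mathsf e_1\otimes\mathsf e_1.
\end{equation}
Where $g'$ is constant, $\vv_g$ is a rigid motion with differential $g'\mathsf E$, where $\mathsf E=\mathsf e_2\otimes\mathsf e_1-\mathsf e_1\otimes\mathsf e_2$. We also use that, if $T$ is a box with shortest side $w$, then
\begin{equation}\label{box}
\int_T\dist(x,\partial T)^{\beta p}\dd x\le Cw^{\beta p}|T|.
\end{equation}

\subsection{A branching domain}

The first domain is a thickened and pruned version of the familiar H-tree. Its tubes are thin, and the pruning is so light that the total volume of a generation stays almost constant for $\delta^{1-n}$ generations.

\begin{lemma}\label{lem branch}
Let $\omega=2^{-1/n}$ and $\delta=\omega^d/8$, where the integer $d$ is large depending only on $n$. There is $\theta=C_n\delta^{n-1}\le1/4$ such that, for every integer $N\ge1$, some bounded $(C_n/\delta)$-John domain satisfies
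\begin{equation}\label{lower}
\Ko(\Om)\ge c\,N^{1/q}\,\delta^{-1-\beta-\frac{n-1}p}\min\big\{1,(1-2\theta)\omega^{\beta p}\big\}^{(nN+1)/p}.
\end{equation}
\end{lemma}

\begin{proof}
We take $d\ge3n$, so that $\delta\le1/64$.

\smallskip
\emph{Boxes and tubes.} Start with $P_0=\prod_{i=1}^n[-\omega^{i-1},\omega^{i-1}]$, and repeatedly bisect each box across its longest side into two children. A box $P$ of generation $k$ is similar to $P_0$ with ratio $r_P=\omega^k$, and its half-sides lie in $(r_P/2,r_P]$. The direction of the longest side runs cyclically through $\mathsf e_1,\dots,\mathsf e_n$, and it is $\mathsf e_1$ when $n$ divides $k$.

Let $c_P$ be the center of $P$, and let $X_P$ be the segment of length $r_P$ joining the centers of its children. Define the tube
\[
T_P=\{x:\dist_\infty(x,X_P)<\delta r_P\}\subset\tfrac34P.
\]
The segment $X_P$ lies in the hyperplane that bisects both children of $P$. So it misses the interior of every descendant $P'$ of order at least $2$, and $\dist_\infty(\frac34P',X_P)\ge r_{P'}/8$. Since $r_{P'}\ge8\delta r_P$ for descendants of order at most $d$,
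\begin{equation}\label{miss}
\tfrac34P'\cap T_P=\emptyset\qquad\text{if $P'$ is a descendant of $P$ of order between $2$ and $d$.}
\end{equation}

\smallskip
\emph{Pruning.} The boxes of generation less than $d$ are called \emph{good}. A later box $P'$ is good if its parent is good and $P'\cap T_P=\emptyset$, where $P$ is its ancestor of order $d$. By this definition and \eqref{miss}, $\frac34P'$ misses $T_P$ whenever $P'$ is a good descendant of $P$ of order at least $2$.

The descendants of $P$ of order $d$ that meet $T_P$ lie within $\dist_\infty$-distance $17\delta r_P$ of $X_P$. So there are at most $\theta2^d$ of them, where $\theta=C_n\delta^{n-1}$. We take $d$ so large that $\theta\le1/4$ and $(1-2\theta)^{d-1}\ge1/2$. Let $G_k$ be the number of good boxes of generation $k$. We claim that
\begin{equation}\label{count}
G_{k+1}\ge2(1-2\theta)G_k\qquad\text{for all }k\ge0.
\end{equation}
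This is clear if $k+1<d$. Otherwise, induction gives $G_k\ge2^{d-2}G_{k+1-d}$, and hence
\[
G_{k+1}\ge2G_k-\theta2^dG_{k+1-d}\ge2G_k-4\theta G_k.
\]

\smallskip
\emph{The domain.} Let $m=nN+1$. To a good box $P$ of generation less than $m$ we attach the piece $Z_P=T_P$. To a good box of generation $m$ we attach the interior $Z_P$ of $\frac34P$, which we call a \emph{room}. Let $\Om$ be the union of all the pieces. Each piece is an open box inside $\frac34P$. Thus two different pieces intersect only if they belong to a parent and its child, and in that case both contain the center of the child.

From $y\in Z_P$, move straight to a $\dist_\infty$-nearest point of $X_P$, or to $c_P$ if $Z_P$ is a room. The convex set $Z_P$ contains a ball around the end of this segment with radius at least $c_n$ times its length. So the segment is a $C_n$-John curve. Continue to $c_P$, and then along the segments $X_{P'}$ of the successive ancestors $P'$, up to $c_{P_0}$. On $X_{P'}$ we have $\rho\ge\delta r_{P'}$, while the length traveled is at most $C_nr_{P'}$. Hence $\Om$ is a $(C_n/\delta)$-John domain.

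\smallskip
\emph{The test field.} Let $\mathcal B$ be the family of good boxes of generations $n,2n,\dots,nN$ contained in $\{x_1\ge0\}$. Fix a smooth function $g$ with $g(\tau)=0$ for $|\tau|\le1/32$ and $g'(\tau)=1$ for $|\tau|\ge1/16$. For $P\in\mathcal B$, write $y=x-c_P$ and $g_P(\tau)=r_Pg(\tau/r_P)$. On $\{\pm y_1\ge r_P/16\}$, the field $\vv_{g_P}(y)$ equals a rigid motion $\ww_P^\pm$ with differential $\mathsf E$. Let $P^\pm$ be the child of $P$ in $\{\pm y_1\ge0\}$, and define
\[
\uu_P=\begin{cases}\vv_{g_P}(y)&\text{on }T_P,\\ \ww_P^\pm&\text{on the pieces of $P^\pm$ and of its descendants},\\ 0&\text{on all the other pieces}.\end{cases}
\]
The tube of the parent of $P$ meets $T_P$ only where $|y_1|<2\delta r_P\le r_P/32$. The pieces of $P^\pm$ lie in $\{\pm y_1\ge r_P/8\}$. So the definitions agree on overlaps, and $\uu_P$ is smooth and bounded, with bounded derivative.

By \eqref{bend}, $|\eps(\uu_P)|\le C\delta$, and $\eps(\uu_P)$ vanishes outside the neck
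\[
Y_P=T_P\cap\{r_P/32\le|y_1|\le r_P/16\}.
\]
The neck meets no piece other than $T_P$. Hence the necks are disjoint, their lateral boundaries lie in $\partial\Om$, and $\rho=\dist(\cdot,\partial T_P)$ on $Y_P$. By \eqref{box},
\[
\mu(Y_P)\le C\delta^{n-1+\beta p}r_P^\sigma.
\]
The vertices of a room $Z_P$ are not in $\Om$. So $\rho\asymp r_P$ on $\frac12P$, and $\mu(Z_P)\ge cr_P^\sigma$.

Let $\uu=\sum_{P\in\mathcal B}\uu_P$ and $w_k=G_k\omega^{k\sigma}$. By symmetry, half of the $G_m$ rooms lie in $\{x_1>0\}$. On these $D\uu=N\mathsf E$, and on the others $D\uu=0$. Therefore
\[
\inf_A\int|D\uu-A|^p\dd\mu\ge cN^pw_m,\qquad\int|\eps(\uu)|^p\dd\mu\le C\delta^{p+n-1+\beta p}\sum_{i=1}^Nw_{in}.
\]
Put $\Theta=(1-2\theta)\omega^{\beta p}$. Since $\omega^n=1/2$, \eqref{count} gives $w_{k+1}\ge\Theta w_k$. Thus $w_{in}\le\min\{1,\Theta\}^{-m}w_m$ for $i\le N$, and \eqref{lower} follows.
\end{proof}

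\subsection{A winding domain}

The second domain consists of two large rooms joined by a folded corridor.

\begin{lemma}\label{lem snake}
For every odd $k\ge3$ there is a bounded domain that satisfies the Boman tree condition with constant $C_nk$ and has $\Ko(\Om)\ge ck^{n+\beta}$.
\end{lemma}

\begin{proof}
Let $N=k^{n-1}$, an odd number. List the points of $\{0,2,\dots,2k-2\}^{n-1}$ as $z_1,\dots,z_N$, with $|z_{i+1}-z_i|=2$. Let $X$ be the union of the following sets:
\begin{itemize}
\item the segments $[0,k]\times\{z_i\}$ for $1\le i\le N$;
\item the segments $\{k\}\times[z_i,z_{i+1}]$ for odd $i<N$, and $\{0\}\times[z_i,z_{i+1}]$ for even $i<N$;
\item the segments $[-2,0]\times\{z_1\}$ and $[k,k+2]\times\{z_N\}$;
\item the boxes $R^-=[-k-2,-2]\times[0,2k]^{n-1}$ and $R^+=[k+2,2k+2]\times[0,2k]^{n-1}$.
\end{itemize}
Thus $X$ consists of two boxes joined by a simple polygonal line. Put $\Om=\{x:\dist_\infty(x,X)<1/2\}$.

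Let $\Gamma_0$ index the Whitney cubes that meet $X$. Their sides are at least $c_n$, and they are joined by chains within $\Gamma_0$ because $X$ is connected. The segment from a point of $\Om$ to a $\dist_\infty$-nearest point of $X$ is a $\sqrt n$-John curve. Lemma \ref{lem tree} gives a Whitney tree with $W_t\subset C_nQ_t$ for $t\notin\Gamma_0$. For $t\in\Gamma_0$ we have $W_t\subset\Om\subset C_nkQ_t$. This proves the first assertion.

Each neck $Y_i=[1,k-1]\times\{x':\dist_\infty(x',z_i)<1/2\}$ separates $\Om$ into two parts, one containing $R^-$ and the other $R^+$. Choose a smooth $g_i$ with $|g_i''|\le C$, such that $g_i=0$ near the end of $Y_i$ that leads to $R^-$ and $g_i'=k$ near the other end. Let $\uu_i(x)=\vv_{g_i}(x-(0,z_i))$ on $Y_i$. Extend it smoothly by zero to the first part, and by a rigid motion with differential $k\mathsf E$ to the second.

The field $\uu=\sum_i\uu_i$ has $D\uu=0$ on $R^-$ and $D\uu=k^n\mathsf E$ on $R^+$. Its strain is bounded by $C$ and vanishes outside the necks. We have $\mu(Y_i)\le Ck$ by \eqref{box}, and $\mu(R^\pm)\ge ck^\sigma$. Hence
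\[
\Ko(\Om)^p\ge c\,\frac{k^{np}\,k^{n+\beta p}}{k^n}=c\,k^{(n+\beta)p}.\qedhere
\]
\end{proof}

\section{The Korn inequality and the divergence on John domains}\label{sec john}

On a $J$-John domain we always use the tree of Lemma \ref{lem tree} with $\Gamma_0=\{a\}$, for which $K=3\Lambda\le C_nJ$. We fix $a_n\le\min\{a_n',1/2\}$ so small that $a_nJ^{1-n}\le a_n'(3\Lambda)^{1-n}$.

\begin{proof}[Proof of Theorem \ref{thm range}]
John domains satisfy the corkscrew condition, so the necessity of \eqref{range} follows from Theorem \ref{thm nec}.

The sufficiency is the result of \cite{LO}, and we recall the short argument. Take $\lambda$ with $\dim_A(\partial\Om)<\lambda<\sigma$, and let $L$ be the corresponding covering constant. Let $x\in\partial\Om$ be a point nearest to $Q_t$. Every Whitney cube of side $\ell$ in $KQ_t$ lies within $C_n\ell$ of $\partial\Om\cap B(x,C_nK\ell_t)$. So there are at most $CL(K\ell_t/\ell)^\lambda$ such cubes. Summing over the dyadic sides $\ell\le K\ell_t$, we obtain
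\[
\sum_{s\succeq t}m_s\le\frac{CLK^\sigma}{1-2^{\lambda-\sigma}}\,m_t.
\]
Lemmas \ref{lem H}(a) and \ref{lem local} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm J}]
Denote the right side of \eqref{sharp} by $\Phi$. Since $J^{1/J}\le e$, we have $\Phi\asymp J^n$ when $|\beta|\le J^{1-n}$.

For the upper bound, by Lemma \ref{lem local} it suffices to show that $H\le C\Phi$. If $-a_nJ^{1-n}\le\beta p\le0$, this follows from Lemma \ref{lem neg}. If $0\le\beta\le J^{1-n}$, it follows from Lemma \ref{lem H}(b). If $J^{1-n}\le\beta\le b$, then Lemma \ref{lem H}(c) gives
\[
H\le C(J/\beta)^{1/q}J^{\beta+n/p}=C\beta^{-1/q}J^{1+\beta+\frac{n-1}p}\le C\Phi.
\]

For the lower bounds, assume first that $J\ge J_n$, where $J_n$ is a large dimensional constant. Choose $d$ in Lemma \ref{lem branch} so that $\delta\asymp1/J$ and the domains obtained are $J$-John. In case (i) we have $\beta p\ge-1/2$, and we take $N=\lceil(\beta_++\delta^{n-1})^{-1}\rceil$. Since $\log(1-2\theta)\ge-4\theta$,
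\[
(1-2\theta)\omega^{\beta p}\ge\exp\big(-C(\beta_++\delta^{n-1})\big).
\]
So the last factor in \eqref{lower} is at least $c$, and $\mathbf S(J,\beta)\ge c\Phi$.

In case (ii), if $A_n$ is large, then $(1-2\theta)\omega^{\beta p}\ge1$. When $\beta p>-1$, we let $N\to\infty$ in \eqref{lower} and get $\mathbf S(J,\beta)=\infty$. When $\beta p\le-1$, the weight is not integrable on a ball, which is a $1$-John domain.

Finally, let $J<J_n$. The lower bound in (i) holds because $\mathbf S\ge1$. In (ii), taking $A_n\ge J_n^{n-1}$ forces $\beta p\le-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm K}]
For $\beta\ge0$, the upper bound is \eqref{LG}, which also follows from Lemmas \ref{lem local} and \ref{lem H}(b). For $\beta<0$ it follows from Lemmas \ref{lem local} and \ref{lem neg}, because $K^{|\beta|}\le e$ in this range. For the lower bound, use Lemma \ref{lem snake} with the largest odd $k$ such that $C_nk\le K$.
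\end{proof}

\subsection{The divergence equation}

Let $W_0^{1,q}(\Om,\rho^{-\beta})^n$ be the completion of $C_c^\infty(\Om)^n$ in the norm $\|D\vv\|_{L^q(\Om,\rho^{-\beta})}$. If $\mu$ is finite, then $L^q(\Om,\rho^{-\beta})\subset L^1(\Om)$. In that case, let $\Dv(\Om)$ be the infimum of the constants $C$ such that every $f\in L^q(\Om,\rho^{-\beta})$ with $\int_\Om f=0$ is the divergence of a field $\vv$ in this space with
\[
\|D\vv\|_{L^q(\Om,\rho^{-\beta})}\le C\|f\|_{L^q(\Om,\rho^{-\beta})}.
\]
Otherwise we set $\Dv(\Om)=\infty$. The analogue of \eqref{LG} for this constant is in \cite{L2}, and the sufficiency of \eqref{range} is in \cite{LO}.

\begin{corollary}
Theorems \ref{thm range}, \ref{thm J} and \ref{thm K} remain true with $\Dv$ in place of $\Ko$.
\end{corollary}

\begin{proof}
All our upper bounds for $\Ko$ were bounds for $H$. So it is enough to prove that $c\,\Ko\le\Dv\le CH$, and we may assume that $\mu$ is finite.

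The first inequality is a classical duality argument. From the identity $\partial_k\eta_{ij}=\partial_j\eps_{ik}-\partial_i\eps_{jk}$ we get
\[
\int_\Om\eta_{ij}(\uu)\di\vv=\sum_k\int_\Om\big(\eps_{ik}(\uu)\,\partial_jv_k-\eps_{jk}(\uu)\,\partial_iv_k\big)
\]
for $\uu\in W^{1,p}(\Om,\rho^\beta)^n$ and $\vv\in C_c^\infty(\Om)^n$. By density it holds for $\vv\in W_0^{1,q}(\Om,\rho^{-\beta})^n$. Solve $\di\vv=f$ and take the supremum over all $f$ with mean zero and norm one. This gives
\[
\inf_{\alpha\in\R}\|\eta_{ij}(\uu)-\alpha\|_{L^p(\mu)}\le C\,\Dv\|\eps(\uu)\|_{L^p(\mu)}.
\]
Since $\Dv\ge n^{-1/2}$, we conclude that $\Ko\le C\,\Dv$.

For the second inequality we use the decomposition of \cite{L1,L2}. Put $F_t=\int_{W_t}f$, so that $F_a=0$. For $t\ne a$, let $\varphi_t$ be the indicator of $U_t\cap U_{t_p}$ divided by its measure, and let $\varphi_a=0$. Define
\[
f_t=f\chi_{Q_t}-F_t\varphi_t+\sum_{s:\,s_p=t}F_s\varphi_s.
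\]
Then $f_t$ vanishes outside $U_t$, $\int f_t=0$, and $\sum_tf_t=f$ almost everywhere. The dual form of \eqref{hardy}, followed by H\"older's inequality, gives
\[
\sum_tm_t^{1-q}|F_t|^q\le H^q\sum_sm_s^{1-q}\Big|\int_{Q_s}f\Big|^q\le CH^q\|f\|_{L^q(\Om,\rho^{-\beta})}^q.
\]
Each vertex has a bounded number of children, and $\|\varphi_t\|^q_{L^q(\Om,\rho^{-\beta})}\le Cm_t^{1-q}$. Therefore
\[
\sum_t\|f_t\|_{L^q(\Om,\rho^{-\beta})}^q\le CH^q\|f\|_{L^q(\Om,\rho^{-\beta})}^q.
\]
Solve $\di\vv_t=f_t$ with $\vv_t\in W_0^{1,q}(U_t)^n$ and $\|D\vv_t\|_{L^q}\le C\|f_t\|_{L^q}$. Since $\rho\asymp\ell_t$ on $U_t$ and the overlap is bounded, $\vv=\sum_t\vv_t$ converges in $W_0^{1,q}(\Om,\rho^{-\beta})^n$. It solves $\di\vv=f$ with the required estimate.
\end{proof}

\appendix

\section{From John curves to a tree}

Trees of cubes in John domains were constructed in \cite{V} and \cite{L2}. To keep the constant linear in $J$, we select the parents by an optimality principle.

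\begin{proof}[Proof of Lemma \ref{lem tree}]
We first show that, for a suitable $\Lambda=C_nJ$, every $t\in\Gamma$ is the start of a chain $t=t_0,\dots,t_k$ with $t_k\in\Gamma_0$ and
\begin{equation}\label{chain}
\sum_{i\le j}\ell_{t_i}\le\frac\Lambda2\,\ell_{t_j}\qquad\text{for }0\le j\le k.
\end{equation}
Let $\gamma$ be a $J$-John curve from $x_t$ to a cube of $\Gamma_0$. It meets finitely many Whitney cubes. Starting with $Q_t$, follow $\gamma$ to its last point in the current cube. Then pass, by a chain of cubes containing that point, to a cube that $\gamma$ visits later, or to a cube of $\Gamma_0$ if the curve has ended. After erasing loops, we obtain a chain of distinct cubes and times $0=\tau_0\le\dots\le\tau_k$ with $\gamma(\tau_i)\in Q_{t_i}$.

Fix $j$ and let $i\le j$. Either $x_t\in U_{t_i}$, or $\gamma|_{[0,\tau_j]}$ spends a time at least $\ell_{t_i}/32$ in $U_{t_i}$. The first case occurs for at most $C_n$ indices, and in it $\ell_{t_i}\le C_n\rho(x_t)$. By the bounded overlap and the John condition,
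\[
\sum_{i\le j}\ell_{t_i}\le C_n\big(\tau_j+\rho(x_t)\big)\le C_n\big(2\tau_j+\rho(\gamma(\tau_j))\big)\le C_nJ\ell_{t_j}.
\]
This proves \eqref{chain}.

For any chain $\pi=(t_0,\dots,t_k)$ ending in $\Gamma_0$, define
\[
h(\pi)=\min_{0\le j\le k}\Big(\Lambda\ell_{t_j}-\sum_{i<j}\ell_{t_i}\Big).
\]
Let $h_t$ be the supremum of $h(\pi)$ over such chains with $t_0=t$. The term $j=0$ shows that $h_t\le\Lambda\ell_t$. For a chain satisfying \eqref{chain}, every term is at least $\frac\Lambda2\ell_{t_j}\ge\ell_t$. So $h_t\ge\ell_t$.

If $t\notin\Gamma_0$, then every such chain has $k\ge1$, and $h(\pi)\le h_{t_1}-\ell_t$. Let $t_p$ be one of the finitely many $(n-1)$-neighbors of $t$ at which $h$ is largest. Then $h_t+\ell_t\le h_{t_p}$, which completes \eqref{h}.

Along $t,t_p,(t_p)_p,\dots$ the values of $h$ increase strictly. So these cubes are distinct and have sides at least $h_t/\Lambda$. As $\Om$ is bounded, the sequence reaches $\Gamma_0$ after finitely many steps. Adding any rooted spanning tree of $\Gamma_0$, formed by pairs of $(n-1)$-neighbors, we obtain a Whitney tree.

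Finally, let $t\notin\Gamma_0$ or $\Gamma_0=\{t\}$, and let $s\succeq t$. No strict descendant of $t$ is in $\Gamma_0$, so \eqref{h} telescopes to
\[
\sum_{t\prec r\preceq s}\ell_r\le h_t-h_s\le\Lambda\ell_t.
\]
Hence every point of $Q_s$ is within $\dist_\infty$-distance $(\Lambda+\frac12)\ell_t$ of $x_t$, and $Q_s\subset3\Lambda Q_t$.
\end{proof}

\end{document}
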